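\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{Tails of probability distributions for multicomponent systems with
antisymmetric multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear systems with a symmetric drift, antisymmetric multiplicative white
noise and additive noise are studied. The class includes a reacting scalar
stirred by an incompressible flow. The steady state tail of a single
component is decided by the largest eigenvalue $a$ of the drift. It is
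Gaussian for $a<0$ and of the form $\exp(-s^\theta)$, $1<\theta<2$, at $a=0$.
Above this threshold it is a power law whose exponent diverges as $a\to0$.
With finitely many noises $\theta=(2r+2)/(2r+1)$, where the integer $r$ is
found by linear algebra. For the Kraichnan flow of roughness $\xi$ in $n$
dimensions $\theta=2(n+2+\xi)/(n+2+2\xi)$, and the divergence of the power law
exponent is obtained with its exact constant. The constant comes from a proof
that Bogoliubov's approximation is asymptotically exact for the equation
obeyed by high moments.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the tails of the steady state of equations of the form
\begin{equation}
d\phi=A\phi\,dt+\sum_k B_k\phi\circ dW_k+d\eta .
\label{eq:main}
\end{equation}
Here $A$ is symmetric, the $B_k$ are antisymmetric, and the $W_k$ are
independent standard Brownian motions, taken in the Stratonovich sense. The
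additive noise $\eta$ is an independent Wiener process with covariance
$\chi t$. Multiplicative noise of this kind turns $\phi$ without changing its
length. The main example is the temperature of a randomly stirred
incompressible fluid undergoing an exothermic reaction,
\begin{equation}
\partial_t\phi+{\bf v}\cdot\nabla\phi=d\nabla^2\phi+\alpha\phi+\dot\eta .
\label{eq:fluid}
\end{equation}

Deutsch~\cite{deutsch} studied such systems through the equations for their
moments. He argued that the probability distribution function (PDF) of one
component has a power law tail whenever the random matrix is symmetric or
antisymmetric. For eqn.~(\ref{eq:fluid}) he predicted a crossover from
exponential to power law tails as $\alpha$ grows, leaving its position and
nature open. The antisymmetric case needs a different argument. In eqn.~(13)
of Ref.~\cite{deutsch}, the term that forces the moments to diverge is
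proportional to the mean square of the sum of all entries of the random
matrix. For an antisymmetric matrix that sum is zero.

The general theory of power law tails is due to Kesten~\cite{kesten}, and was
extended by Guivarc'h and Le Page~\cite{glp}. It treats finite systems under
positivity or irreducibility conditions, and assumes that the generalized
Lyapunov exponent $L(q)$ has a positive zero. For hypoelliptic finite systems
the limit of $L(q)/q$ at large $q$ is given by a control
problem~\cite{arnold}. This limit vanishes at the transition, which is
therefore governed by the next term of $L(q)$. Antisymmetric noise is known to
stabilize unstable drifts~\cite{acw,gess}, and the almost sure decay rate of a
stirred scalar has recently been bounded uniformly in $d$~\cite{stacy}. Those
results concern typical realizations and low moments.

Without reaction, the exponential tails of a stirred scalar are understood to
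extend over a range that grows with the P\'eclet number~\cite{fgv}. Closest to
the present approach are the studies of decaying scalars in random shear flows
by Bronski and McLaughlin~\cite{bm} and Vanneste~\cite{vanneste}, and the work
of Dombre~\cite{dombre}. He treated high moments of the Kraichnan
model~\cite{kraichnan} at zero diffusivity as a Bose condensate in the Hartree
approximation, and proposed adding Bogoliubov corrections.

Here the transition is located and its exponents are found. Let $a$ be the
largest eigenvalue of $A$. We show that $L(q)=aq-F(q)$ with $F(q)$ of order
$q^\nu$, $0<\nu<1$. The tail is Gaussian for $a<0$, is $\exp(-s^\theta)$ at
$a=0$, and is $s^{-\kappa}$ in an interval of positive $a$. The exponents are:
\begin{center}
\begin{tabular}{lccc}
\hline
noise & $\nu$ & $\theta$ & $\kappa$ as $a\downarrow0$\\
\hline
finitely many $B_k$, index $r$ & $\frac1{r+1}$ & $\frac{2r+2}{2r+1}$
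 & $\asymp a^{-(r+1)/r}$\\
the case $r=1$ & $\frac12$ & $\frac43$ & $\sim(C_*/a)^2$\\
Kraichnan, $0<\xi<n+2$ & $\frac{n+2}{n+2+\xi}$ & $\frac{2(n+2+\xi)}{n+2+2\xi}$
 & $\sim(C_*/a)^{(n+2+\xi)/\xi}$\\
\hline
\end{tabular}
\end{center}
The constants $C_*$ are explicit. The power law claimed in Ref.~\cite{deutsch}
for antisymmetric noise thus fails for $a\le0$. The transition predicted there
is proved for the partial differential equation itself, with a velocity that
is white in time.

Several tools come from the theory of the Bose gas. The Kraichnan result is an
analogue of Foldy's law~\cite{foldy}, proved for charged bosons in
Refs.~\cite{ls,solovej}. We use Gaussian trial states as in
Ref.~\cite{solovej}, number conserving operators as in Ref.~\cite{seiringer},
an uncertainty inequality in the spirit of Ref.~\cite{ps}, and an averaging
argument of de Finetti type~\cite{ckmr}. The index $r$ is an analogue of the
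hypocoercivity index~\cite{aac}.

Section~\ref{sec:absence} relates $F(q)$ to a ground state energy, and
section~\ref{sec:tails} derives the tails from $F$. Section~\ref{sec:many}
bounds the energy and treats finitely many noises. The Kraichnan flow is
treated in section~\ref{sec:example}.

\section{Decay in the absence of additive noise}
\label{sec:absence}

\subsection{The systems considered}

The state space $\cH$ is real, with scalar product $(y,y')$ and norm $|y|$.
Operator and Hilbert--Schmidt norms are written $\|\cdot\|$ and $\|\cdot\|_2$.
Positive constants $c,C$ may depend on the system and change from line to
line, and $\asymp$ means that a ratio lies between two such constants. Write
$A=a-\Lambda$, so that $\Lambda\ge0$ has a nonzero kernel $E$. Let $P$ be the
projection on $E$, and $P^\perp=I-P$. Two kinds of system are considered.

\emph{Finite systems.} Here $\cH=\mathbb R^N$, there are finitely many $B_k$,
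$\chi$ is positive definite, and the observed component is $\phi_1=(v,\phi)$
with $v\ne0$. The smallest subspace that contains $v$ and is invariant under
$A$ and the $B_k$ has an invariant orthogonal complement. We discard the
complement before defining $a$, $\Lambda$ and $E$.

\emph{The fluid.} Here $\cH$ consists of the mean zero $L^2$ functions on
$(\mathbb R/2\pi\mathbb Z)^n$, $n\ge2$, with the volume normalized to one. The
velocity is ${\bf v}=\sum_k u_k\dot W_k$. The $u_k$ are divergence free
trigonometric polynomials with $\sum_k\|u_k\|_\infty^2<\infty$. Thus
\[
B_k=-u_k\cdot\nabla,\qquad \Lambda=d(-\nabla^2-1),\qquad a=\alpha-d,\qquad d>0,
\]
and $E$ is spanned by the $\cos x_i$ and $\sin x_i$. The covariance $\chi$ is
diagonal in Fourier space and has finite trace. It is strictly positive on
each mode $l\ne0$ with $d|l|^2\le\max(\alpha,d)$. The observed component is
$\phi_1=\phi(U)$, with $U$ an independent uniform point. For a homogeneous
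velocity this gives the usual one point PDF.

In both cases
\begin{equation}
\sum_k|B_ky|^2\le C\,(y,(\Lambda+1)y).
\label{eq:form}
\end{equation}

\subsection{Lyapunov exponents}

Let $\Phi_{t',t}$ be the solution operator of eqn.~(\ref{eq:main}) with $a=0$
and $\eta=0$. Put $S_{t',t}=e^{a(t-t')}\Phi_{t',t}$, and omit the first index
when it is zero. We use the following standard facts.

(a) $\Phi$ is a cocycle with independent stationary increments, and
$y_t=\Phi_ty$ obeys $d|y_t|^2/dt=-2(y_t,\Lambda y_t)$. In particular
$\|\Phi_t\|\le1$.

(b) The process $(\Phi_{t-t',t}^T)_{0\le t'\le t}$ has the law of
$(\Phi_{t'})_{0\le t'\le t}$. This follows by reversing time and changing the
sign of $W$.

(c) There is a deterministic $D\ge1$ with $\|\Phi_1\|_2\le D$. In the fluid
the maximum principle holds, and Nash's argument~\cite{nash} gives
$\|\Phi_1\|_{L^2\to L^\infty}\le D$, whatever the velocity.

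For finitely many $u_k$ the operators are built from a smooth stochastic flow.
The three facts pass to infinitely many $u_k$ by truncation, since for $d>0$
the It\^o equation is coercive and its solution depends continuously on the
noise coefficients~\cite{spde}.

By submultiplicativity, the limit
\begin{equation}
F(q)=-\lim_{t\to\infty}t^{-1}\ln\E\|\Phi_t\|^q
\end{equation}
exists for $q>0$, and
\begin{equation}
\E\|\Phi_t\|^q\ge e^{-tF(q)}\quad\hbox{for all }t.
\label{eq:sub}
\end{equation}
The function $F$ is nonnegative, nondecreasing and concave. The generalized
Lyapunov exponent of $S$ is $L(q)=aq-F(q)$.

\subsection{Equation for moments}

For an operator $T$ on $\cH$, let $\widehat T=T_1+\dots+T_q$ act on symmetric
tensors of order $q$. The map $T\mapsto\widehat T$ preserves commutators.
It\^o's formula gives
\begin{equation}
\E(\Phi_ty)^{\otimes q}=e^{-tH}y^{\otimes q},\qquad
H=\widehat\Lambda+\frac12\sum_kD_k^TD_k,\qquad D_k=\widehat B_k .
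\label{eq:H}
\end{equation}
This is the moment equation of Refs.~\cite{deutsch,kraichnan}, written as a
Hamiltonian for $q$ bosons. By eqn.~(\ref{eq:form}), $H$ has the form domain
of $\widehat\Lambda$ and a discrete spectrum. Call its lowest eigenvalue
$\epsilon_q$.

\begin{lemma}\label{lem:energy}
For every integer $q\ge1$, $\epsilon_q\ge F(q)$. For even $q$,
$\epsilon_q=F(q)$ and $\E\|\Phi_{t+2}\|^q\le D^qe^{-tF(q)}$.
\end{lemma}

\begin{proof}
The first claim follows from $\|e^{-tH}\|\le\E\|\Phi_t\|^q$. Let $q$ be even,
and let $w,w'$ be independent standard (cylindrical) Gaussian vectors. For a
Hilbert--Schmidt operator $T$, integration over $w'$ and Minkowski's
inequality give
\[
(q-1)!!^2\,\|T\|^q\le\E(w',Tw)^q\le(q-1)!!^2\,\|T\|_2^q .
\]
Put $m=\E(\Phi_1w)^{\otimes q}$. Writing $\|m\|^2$ as an average over two
independent copies, the upper bound and (c) give $\|m\|^2\le(q-1)!!^2D^q$.
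Splitting off the first and last unit of time and using (b),
\[
(q-1)!!^2\,\E\|\Phi_{t+2}\|^q\le\E(w',\Phi_{t+2}w)^q=\langle m,e^{-tH}m\rangle
\le(q-1)!!^2D^qe^{-t\epsilon_q}.\qedhere
\]
\end{proof}

\section{Distribution in the presence of additive noise}
\label{sec:tails}

The growth of $F$ fixes the tails in all three regimes.

\begin{theorem}\label{thm:tails}
Suppose that $F(q)\asymp q^\nu$ as $q\to\infty$, with $0<\nu<1$, and put
$a_*=\sup_{q>0}F(q)/q>0$. For $a<a_*$ there is a unique steady state. As
$s\to\infty$:
\begin{enumerate}
\item[(i)] if $a<0$, then $-\ln\Prob(|\phi_1|>s)\asymp s^2$;
\item[(ii)] if $a=0$, then $-\ln\Prob(|\phi_1|>s)\asymp s^{2/(2-\nu)}$;
\item[(iii)] if $0<a<a_*$, then $\Prob(|\phi_1|>s)=s^{-\kappa+o(1)}$, where
$\kappa$ is the unique positive root of $F(\kappa)=a\kappa$.
\end{enumerate}
As $a\downarrow0$, $\kappa\asymp a^{-1/(1-\nu)}$. If $F(q)\sim C_*q^\nu$, then
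$\kappa\sim(C_*/a)^{1/(1-\nu)}$.
\end{theorem}

For $0<a<a_*$ the convex function $L$ has $L(0+)\le0$, takes a negative value,
and tends to $+\infty$. So it is negative on an interval $(0,\kappa)$ and
positive beyond it. Since $F>0$, we have $\kappa\to\infty$ as $a\downarrow0$,
and the last two statements follow from $F(\kappa)=a\kappa$. It remains to
construct the steady state and prove (i)--(iii).

\subsection{The conditional variance}

Put $Z=\int_0^\infty\|S_t\|^2dt$. Since $Z\le C\sum_{j\ge0}\|S_j\|^2$,
\begin{equation}
\E Z^{q/2}<\infty\quad\hbox{whenever }L(q)<0 .
\label{eq:Z}
\end{equation}
Such a $q$ exists for $a<a_*$. Then $\|S_t\|\to0$ almost surely, and
$\phi=\int_{-\infty}^0S_{t,0}\,d\eta_t$ gives the unique steady state. Given
$W$ it is a centered Gaussian. By (b) its covariance has the law of
\[
\cC=\int_0^\infty S_t^T\chi S_t\,dt .
\]
Hence $\phi_1$ is distributed as $\sigma$ times an independent standard normal
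variable. In a finite system $\sigma^2=(v,\cC v)$. In the fluid
$\sigma^2=\cC(U,U)$, where $\cC(x,x)=\sum_jh_j(x)^2$ for any decomposition
$\cC=\sum_jh_j\otimes h_j$.

\begin{lemma}\label{lem:var}
There is a variable $\sigma_*^2\ge\sigma^2$ distributed as $C(1+Z)$. For
$s'\ge s>0$,
\begin{equation}
\Prob(\sigma^2>cs)\ge c\,\frac s{s'}
\left[\Prob(\|\cC\|>s)-\Prob(\sigma_*^2>s')\right].
\label{eq:compare}
\end{equation}
\end{lemma}

\begin{proof}
For any time $\tau$,
\begin{equation}
\cC=\int_0^\tau S_t^T\chi S_t\,dt+S_\tau^T\cC'S_\tau ,
\label{eq:split}
\end{equation}
where $\cC'$ is a copy of $\cC$ independent of $S_\tau$. Take $\tau=1$ and
$\sigma_*^2=C(1+\int_1^\infty\|S_{1,t}\|^2dt)$. The first claim is then clear
for finite systems. In the fluid, the maximum principle bounds the diagonal of
the first term by $C\tr\chi$, and (c) bounds that of the second by
$C\|\cC'\|$. So $\cC(x,x)\le\sigma_*^2$ almost everywhere.

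Also $\int\cC(x,x)dx=\tr\cC\ge\|\cC\|$. If $\|\cC\|>s$ and $\sigma_*^2\le s'$,
the set where $\cC(x,x)>s/2$ therefore has volume at least $s/2s'$. This
proves eqn.~(\ref{eq:compare}) for the fluid.

In a finite system, consider the vectors $y$ for which $(y,S_tv)$ vanishes
almost surely for $0\le t\le1$. By It\^o's formula they form a subspace
invariant under the $B_k$ and $A$. It is orthogonal to $v$, so it is zero.
Take $\tau$ independent and uniform on $[0,1]$. Then $\E(y,S_\tau v)^2\ge c$
for all unit $y$. As $S_\tau$ is bounded, $|(y,S_\tau v)|\ge c$ with
probability at least $c$. Choosing for $y$ the top eigenvector of $\cC'$ in
eqn.~(\ref{eq:split}) gives $\Prob(\sigma^2>cs)\ge c\,\Prob(\|\cC\|>s)$.
\end{proof}

\subsection{At and below the threshold}

If $a<0$ then $\sigma_*^2$ is bounded, while $\sigma>c$ with positive
probability by Lemma~\ref{lem:var}. This proves (i).

Let $a=0$ and let $q$ be even and large. Lemma~\ref{lem:energy} and
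Minkowski's inequality give
\[
(\E Z^{q/2})^{2/q}\le2+\frac{D^2q}{2F(q)}\le Cq^{1-\nu}.
\]
Therefore $(\E|\phi_1|^q)^{1/q}\le Cq^{1-\nu/2}$. Markov's inequality with
$q\asymp s^{2/(2-\nu)}$ gives the upper bound on the tail. It also gives
$\Prob(\sigma_*^2>Cq^{1-\nu})\le e^{-2q}$ for a large enough $C$.

For the lower bound put $t=q/F(q)\asymp q^{1-\nu}$. By eqn.~(\ref{eq:sub}) and
$\|\Phi_t\|\le1$,
\[
\Prob(\|\Phi_t\|>e^{-2})\ge e^{-q}-e^{-2q}.
\]
On this event some unit vector $y$ has $|y_{t'}|>e^{-2}$ for all $t'\le t$. By
(a) and the spectral gap of $\Lambda$, $\int_0^t|P^\perp y_{t'}|^2dt'\le C$.
As $\chi\ge cP$, it follows that $\|\cC\|\ge ct$. Lemma~\ref{lem:var} now gives
$\Prob(\sigma^2>cq^{1-\nu})\ge ce^{-q}$, and so
\[
\Prob(|\phi_1|>s)\ge c\exp(-q-Cs^2/q^{1-\nu}).
\]
The choice $q\asymp s^{2/(2-\nu)}$ proves (ii).

\subsection{Divergence of moments}

Let $0<a<a_*$. The upper bound in (iii) follows from eqn.~(\ref{eq:Z}), as
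does $\Prob(\sigma_*^2>s)\le s^{-\kappa/2+o(1)}$. It is enough to show that
\begin{equation}
\Prob(\|\cC\|>s)\ge s^{-\kappa/2-o(1)},
\label{eq:goal}
\end{equation}
because eqn.~(\ref{eq:compare}) can then be used with $s'=s^{1+\varepsilon}$
for any $\varepsilon>0$. The symmetry (b) will replace the usual
irreducibility assumptions.

Let $\Pi$ be the finite rank projection on the modes with $\Lambda\le a$. Then
$\chi\ge c\Pi$, and $\Lambda\ge M(I-\Pi)$ for some $M>a$. By (a),
\begin{equation}
|S_ty|^2\le|y|^2+2M\int_0^t|\Pi S_{t'}y|^2dt' .
\label{eq:growth}
\end{equation}
In particular $\|\cC\|\ge c(\|S_t\|^2-1)$ for every $t$.

Fix $q>\kappa$ and a large integer $t$. Let $Y$ be the maximum of
$\|S_{i,j}\|$ over integers $0\le i\le j\le t$. Then $1\le Y\le e^{at}$ and
$\E Y^q\ge e^{tL(q)}$. So some dyadic level $\ell$ satisfies
$\ell^q\,\Prob(\ell\le Y<2\ell)\ge ce^{tL(q)}/t$. Since $L(q)>0$, for large $t$
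this gives
\[
\ell\ge e^{ct},\qquad \Prob(\ell\le Y<2\ell)\ge\ell^{-q}.
\]
Apply eqn.~(\ref{eq:growth}) to $S$ and then, using (b), to its transpose:
\[
Y^2\le1+2Mt+4M^2\iint_{0<t'<t''<t}\|\Pi S_{t',t''}\Pi\|^2\,dt'dt'' .
\]
Here $\|S_{t',t''}\|\le e^{2a}Y$. Let $\cG$ be the set of operators $S$ with
$\|S\|\le C\ell$ and $\|\Pi S\Pi\|\ge c\ell/t$. When $\ell\le Y<2\ell$, the
pairs $(t',t'')$ with $S_{t',t''}\in\cG$ must fill an area of at least $c$. By
Fubini's theorem there is a time $\tau$ with
\[
p_0\equiv\Prob(S_\tau\in\cG)\ge c\,\ell^{-q}t^{-2}.
\]

The set $\cG$ is closed under transposition. By (b), the operator
$T=\E[1_\cG(S_\tau)\,S_\tau\otimes S_\tau]$ on $\cH\otimes\cH$ is therefore
symmetric, and $\|T^m\|=\|T\|^m$. Testing it on $\Pi$, viewed as a vector,
gives $\|T\|\ge c_1p_0\ell^2/t^2$, with $c_1$ independent of $t$.

Consider the event that $m$ consecutive steps of length $\tau$ all lie in
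$\cG$. It has probability $p_0^m$, and on it $\|S_{m\tau}\|\le(C\ell)^m$. The
integral of $\|S_{m\tau}\|^2$ over it is at least $\|T^m\|$. Hence
\[
\Prob\left(\|S_{m\tau}\|^2>\tfrac12(c_1\ell^2/t^2)^m\right)
\ge\tfrac12(cp_0/t^2)^m .
\]
Letting $m\to\infty$,
\[
\liminf_{s\to\infty}\frac{\ln\Prob(\|\cC\|>s)}{\ln s}
\ge-\frac{q\ln\ell+4\ln t+C}{2\ln\ell-2\ln t-C}.
\]
The right hand side tends to $-q/2$ as $t\to\infty$. Letting
$q\downarrow\kappa$ proves eqn.~(\ref{eq:goal}) and Theorem~\ref{thm:tails}.

\section{High moments for many components}
\label{sec:many}

We now find $F(q)$ for large $q$. The first three subsections apply to all the
systems above. For a unit vector $f\in E$, put
\[
w_k=B_kf,\qquad V=V_f=\sum_kw_k\otimes w_k,\qquad N_f=\widehat{f\otimes f},
\]
where $y\otimes y'$ denotes the operator $z\mapsto(y',z)y$. Note that
$w_k\perp f$. Brackets $\langle\cdot\rangle$ denote expectation in a
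normalized state of the bosons.

\subsection{Upper bound on the energy}

\begin{lemma}\label{lem:upper}
Let $\Omega=I+\Theta$, where $\Theta\ge0$ depends on $q$, has finite rank, and
satisfies $\tr\Theta=o(q)$. In the fluid let its range consist of
trigonometric polynomials. Then $F(q)\le(1+o(1))(\cE_1+\cE_2+\cE_3)$, where
\[
\cE_1=\tfrac14\tr\Lambda(\Omega+\Omega^{-1}-2),\quad
\cE_2=\tfrac q2\tr V\Omega^{-1},\quad
\cE_3=\tfrac1{16}\sum_k\|\Omega^{-1/2}[B_k,\Omega]\Omega^{-1/2}\|_2^2 .
\]
\end{lemma}

\begin{proof}
Represent the sum of the symmetric tensor spaces of all orders by wave
functions $\Psi(x)$, with annihilation operators $x_j/2+\partial_j$. Then
$D_k=-(B_kx)\cdot\nabla$. Take
\[
\Psi\propto\exp[-(\zeta,\Omega^{-1}\zeta)/4],\qquad \zeta=x-2\sqrt q\,f .
\]
This differs from the vacuum in finitely many coordinates. Under $\Psi^2$,
$\zeta$ is Gaussian with covariance $\Omega$. Since $\Lambda f=0$, we get
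$\langle\widehat\Lambda\rangle=\cE_1$. Next,
\[
D_k\Psi=\left[\sqrt q\,(w_k,\Omega^{-1}\zeta)
+\tfrac12(B_k\zeta,\Omega^{-1}\zeta)\right]\Psi .
\]
The two terms have mean zero and are uncorrelated. Half their variances,
summed over $k$, are $\cE_2$ and $\cE_3$.

The particle number has mean $q+O(\tr\Theta)$ and variance at most
$q\|\Omega\|+\tr\Theta^2=o(q^2)$. It therefore exceeds $(1-\delta)q$ with
probability tending to one, for any $\delta>0$. By Lemma~\ref{lem:energy} and
the monotonicity and concavity of $F$,
\[
\langle H\rangle\ge(1-o(1))F((1-\delta)q)\ge(1-\delta-o(1))F(q).\qedhere
\]
\end{proof}

In a basis where $\Omega$ is diagonal, with eigenvalues $\omega_i\ge1$,
\begin{equation}
\|\Omega^{-1/2}[B,\Omega]\Omega^{-1/2}\|_2^2
=\sum_{ij}B_{ij}^2\frac{(\omega_i-\omega_j)^2}{\omega_i\omega_j}
\le2\tr\Theta B^TB .
\label{eq:exchange}
\end{equation}

\subsection{Condensation}

The kernel $E$ may have dimension greater than one. For a lower bound we first
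show that the bosons can be confined to one real vector of $E$ at bounded cost.

\begin{lemma}\label{lem:cond}
Suppose $F(q)=o(q)$, and fix $\delta>0$. For large even $q$ there are a unit
vector $f\in E$ and a state of $q$ particles with
$\langle N_f\rangle\ge(1-\delta)q$ and $\langle H\rangle\le F(q)+C_\delta$.
\end{lemma}

\begin{proof}
By eqn.~(\ref{eq:H}), $e^{-tH}$ preserves the closed convex cone generated by
the tensors $y^{\otimes q}$. These tensors span the space, so the cone
contains a normalized ground state $\psi$.

Let $m\le q$ be even and let $w$ be a standard Gaussian vector in $E$. Each of
the $(2m-1)!!$ terms in Wick's formula for $\E(w,y)^m(w,y')^m$ is at least
$(Py,Py')^m$. Averaging over the unit sphere of $E$ therefore gives
\[
\int(f,y)^m(f,y')^mdf\ge c_m(Py,Py')^m,\qquad c_m=\frac{(2m-1)!!}{\E|w|^{2m}}.
\]
The constant $c_m$ decays at most like a power of $m$. Multiply by
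$(y,y')^{q-m}\ge0$ and use the fact that $\psi$ lies in the cone. With the
operators acting on the first $m$ particles,
\[
\int\langle(f\otimes f)^{\otimes m}\rangle df\ge c_m\langle P^{\otimes m}\rangle
\ge c_m(1-CmF(q)/q).
\]
The last step uses $P^\perp\le C\Lambda$. The integrand is at most
$\langle(N_f/q)^m\rangle$. Fix $m$ so large that $(1-\delta/2)^m\le c_m/4$. For
large $q$ there is then an $f$ such that $N_f\ge(1-\delta/2)q$ has probability
at least $c_m/4$ in $\psi$.

Write $\psi=\sum_j\psi_j$ with $N_f\psi_j=j\psi_j$. Let $h_j$ rise linearly
from $0$ at $j\le(1-\delta)q$ to $1$ at $j\ge(1-\delta/2)q$. Put
$\psi'=\sum_jh_j\psi_j$, so that $\|\psi'\|^2\ge c_m/4$. The eigenvalue
equation gives
\[
\langle\psi',(H-F(q))\psi'\rangle
=-\tfrac12\sum_{ij}(h_i-h_j)^2\langle\psi_i,H\psi_j\rangle .
\]
The operator $\widehat\Lambda$ commutes with $N_f$, and each $D_k$ changes
$N_f$ by at most one. So only $0<|i-j|\le2$ contribute, and the right hand
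side is at most $C_\delta q^{-2}\sum_{j,k}\|D_k\psi_j\|^2$. By
eqn.~(\ref{eq:form}) the last sum is at most
$Cq\langle\widehat\Lambda+q\rangle\le Cq^2$. Normalizing $\psi'$ gives the
required state.
\end{proof}

\subsection{Lower bound on the energy}

Let $\cA\subset E^\perp$ be spanned by finitely many orthonormal eigenvectors
$e_j$ of $\Lambda$, with eigenvalues $\lambda_j$. On states of $q$ particles
define
\[
A_j=q^{-1/2}\,\widehat{f\otimes e_j},\qquad X_j=A_j+A_j^T,\qquad
n_j=\widehat{e_j\otimes e_j}.
\]
The $A_j$ commute with each other, and
\begin{equation}
A_j^TA_j\le n_j,\qquad A_jA_j^T\le n_j+1,\qquad
q[A_j,A_i^T]=\delta_{ij}N_f-\widehat{e_i\otimes e_j}.
\label{eq:ccr}
\end{equation}
For a symmetric $T$ on $\cA$ write $XTX=\sum_{ij}T_{ij}X_iX_j$. This is
nonnegative if $T\ge0$.

\begin{lemma}\label{lem:lower}
Let $R$ and $G$ be symmetric operators on $\cA$, extended by zero. Put
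\[
\cQ=\tfrac14(\Lambda R+R\Lambda-R\Lambda R)-\tfrac q2GVG,\qquad
z=\sum_kB_kGB_kf .
\]
In any state of $q$ particles with $\langle N_f\rangle\ge(1-\delta)q$,
\begin{equation}
\langle H\rangle\ge\frac{\langle N_f\rangle}q
\left(q\tr VG-\tfrac12\tr\Lambda R\right)+\langle X\cQ X\rangle
-\tfrac12\|\Lambda R\|-\delta q\|VG\|-\sqrt\delta\,q|z| .
\label{eq:lower}
\end{equation}
\end{lemma}

\begin{proof}
For any symmetric $Y_k$, expanding $\|(D_k+Y_k)\psi\|^2\ge0$ gives
$\|D_k\psi\|^2\ge\langle[D_k,Y_k]\rangle-\langle Y_k^2\rangle$. Put $c_k=Gw_k$
and $Y_k=-\widehat T_k$ with $T_k=f\otimes c_k+c_k\otimes f$. Then
$\sum_kY_k^2=qXGVGX$. Also
\[
\sum_k[B_k,T_k]=-2(\tr VG)\,f\otimes f+VG+GV+f\otimes z'+z'\otimes f,
\]
where $z'$ is the part of $z$ orthogonal to $f$. The operator $VG+GV$
annihilates $f$, and on average at most $\delta q$ particles lie outside $f$.
The Cauchy--Schwarz inequality bounds the terms containing $z'$. We obtain
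\[
\tfrac12\sum_k\|D_k\psi\|^2\ge\langle N_f\rangle\tr VG
-\tfrac q2\langle XGVGX\rangle-\delta q\|VG\|-\sqrt\delta\,q|z| .
\]

For the remaining part of $H$, use
$\widehat\Lambda\ge\sum_j\lambda_jA_j^TA_j$ and expand
\[
\sum_j\lambda_j\Big\|\Big(A_j-\tfrac12\sum_iR_{ji}X_i\Big)\psi\Big\|^2\ge0 .
\]
The cross terms are rewritten with eqn.~(\ref{eq:ccr}) and the identity
\[
A_j^TX_i+X_iA_j=\tfrac12(X_iX_j+X_jX_i)-\tfrac12([A_j,A_i^T]+[A_i,A_j^T]).
\]
The result is
\[
\langle\widehat\Lambda\rangle\ge
\tfrac14\langle X(\Lambda R+R\Lambda-R\Lambda R)X\rangle
-\frac{\langle N_f\rangle}{2q}\tr\Lambda R-\tfrac12\|\Lambda R\| .
\]
Adding the two bounds proves the lemma.
\end{proof}

\subsection{Finitely many noises}

Put $E_0=E$, and let $E_j$ consist of the $y\in E_{j-1}$ with
$B_ky\in E_{j-1}$ for all $k$. The \emph{index} $r$ is the least $j$ for which
$E_j=0$. If there is none, some nonzero subspace of $E$ is invariant under the
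noise and $F$ vanishes identically.

\begin{theorem}\label{thm:finite}
Consider a finite system, or the fluid with finitely many $u_k$, of finite
index $r$. Then $F(q)\asymp q^{1/(r+1)}$ as $q\to\infty$. If $r=1$, then
\[
F(q)\sim C_*\sqrt q,\qquad
C_*=\min_{f\in E,\ |f|=1}\tr\left(\tfrac12\Lambda^{1/2}V_f\Lambda^{1/2}\right)^{1/2}.
\]
\end{theorem}

\emph{Lower bound.} For a word $w=(k_1,\dots,k_j)$ of length $0\le j\le r$, put
$U_w=e^{\varepsilon B_{k_1}}\cdots e^{\varepsilon B_{k_j}}$. For small
$\varepsilon$ we claim that
\begin{equation}
\max_w|P^\perp U_wy|\ge c\,\varepsilon^r|y| .
\label{eq:words}
\end{equation}
For a unit $y\in E$, the condition $E_r=0$ and compactness give a word with
$|P^\perp B_{k_1}\cdots B_{k_j}y|\ge c$. Moreover
\[
(e^{\varepsilon B_{k_1}}-I)\cdots(e^{\varepsilon B_{k_j}}-I)y
=\varepsilon^jB_{k_1}\cdots B_{k_j}y+O(\varepsilon^{j+1}),
\]
and the left hand side is a signed sum of vectors $U_wy$. This proves
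eqn.~(\ref{eq:words}) on $E$. For general $y$, use the empty word if
$|P^\perp y|\ge c'\varepsilon^r|y|$, with $c'$ small. Otherwise apply the
result to $Py$.

Let $T$ be the product over all words, in a fixed order, of
$T_w=U_w^{-1}e^{-\varepsilon^2\Lambda}U_w$. Since $0\le T_w\le I$, the loss
$|y|^2-|T_wy|^2$ is at least $|T_wy-y|^2$. It is also at least
$c\varepsilon^2|P^\perp U_wy|^2$. For a unit $y$ put $\Delta=1-|Ty|^2$. Every
partial product moves $y$ by at most $C\sqrt\Delta$, and therefore
$|P^\perp U_wy|\le C\sqrt\Delta/\varepsilon$ for all $w$. By
eqn.~(\ref{eq:words}),
\[
\|T\|^2\le1-c\,\varepsilon^{2r+2}.
\]

Let $q$ be even and let $\psi$ be a normalized ground state. The operator
$T^{\otimes q}$ is a product of a fixed number of contractions
$e^{\pm\varepsilon D_k}$ and $e^{-\varepsilon^2\widehat\Lambda}$. Each moves
$\psi$ by at most $\varepsilon\sqrt{2F(q)}$. Thus
\[
1-\|T\|^q\le\|T^{\otimes q}\psi-\psi\|\le C\varepsilon\sqrt{F(q)} .
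\]
Taking $\varepsilon=q^{-1/(2r+2)}$ gives $F(q)\ge cq^{1/(r+1)}$. Monotonicity
extends this to real $q$.

\emph{Upper bound.} Put $\cH_j=E_{j-1}\ominus E_j$ for $1\le j\le r$, and let
$\cH_0$ be the span of the spaces $P^\perp B_kE$. By the definition of $E_j$
and antisymmetry, $B_k$ maps each $\cH_j$ with $j\ge1$ into
$\cH_{j-1}\oplus\cH_j\oplus\cH_{j+1}$, where $\cH_{r+1}=0$. Keep the same
$\varepsilon$ and take $f\in\cH_r$. Let $\Omega$ equal $\varepsilon^{-2(j+1)}$
on $\cH_j$ for $0\le j<r$, equal $\varepsilon^{-2r}=q\varepsilon^2$ on $\cH_r$,
and equal $1$ elsewhere.

Then $\tr\Theta=o(q)$ and $\cE_1\le C\varepsilon^{-2}$. Since
$w_k\in\cH_{r-1}\oplus\cH_r$, also $\cE_2\le C\varepsilon^{-2}$. Eigenvalues of
$\Omega$ connected by a $B_k$ differ by a factor of at most
$\varepsilon^{-2}$. So $\cE_3\le C\varepsilon^{-2}$ by the equality in
eqn.~(\ref{eq:exchange}). Lemma~\ref{lem:upper} gives $F(q)\le Cq^{1/(r+1)}$.

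\emph{The constant for $r=1$.} Fix a space $\cA\supset\cH_0$ as in
Lemma~\ref{lem:lower}, and $\beta>0$. On $\cA$ define
\[
Y=\Lambda^{1/2}V_f\Lambda^{1/2},\qquad
T=\Lambda^{-1/2}(2Y+\beta)^{1/2}\Lambda^{-1/2}.
\]
Take $f$ and the state from Lemma~\ref{lem:cond}, with $R=I$ and
$G=q^{-1/2}T^{-1}$ on $\cA$. Then $\cQ\ge0$, and eqn.~(\ref{eq:lower}) gives
\[
F(q)\ge\sqrt q\left[\tr Y(2Y+\beta)^{-1/2}-C_\beta\sqrt\delta\right]-O(1).
\]
Letting $q\to\infty$, then $\delta\to0$, then $\beta\to0$, gives
$\liminf F(q)/\sqrt q\ge C_*$.

Conversely, take a minimizing $f$. Choose a finite dimensional
$\cA'\perp E\oplus\cA$ such that $E\oplus\cA\oplus\cA'$ contains every
$B_k(E\oplus\cA)$. Let $\Theta/\sqrt q$ equal $\beta^{-1}$ on $E$, $T$ on
$\cA$, and $\beta$ on $\cA'$. Then
\[
\cE_1+\cE_2\le\sqrt q\left[\tfrac14\tr(2Y+\beta)^{1/2}
+\tfrac12\tr Y(2Y+\beta)^{-1/2}+C\beta\right].
\]
Only $\cA'$ is connected by the $B_k$ to the kernel of $\Theta$, so
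$\cE_3\le C\beta\sqrt q+C_\beta$. The bracket tends to $C_*$ as $\beta\to0$.
This completes the proof of Theorem~\ref{thm:finite}.

Every index occurs. Take $\Lambda={\rm diag}(1,0,\dots,0)$ in $\mathbb R^N$ and
one antisymmetric tridiagonal $B$ with nonzero entries next to the diagonal.
Then $r=N-1$, and the threshold exponents for $N=2,3,4,\dots$ are
$4/3,\,6/5,\,8/7,\dots$.

\section{Physical example}
\label{sec:example}

The threshold for the fluid is $\alpha=d$, whatever the strength of the
stirring. Suppose first that the $u_k$ are finitely many Fourier modes. Let
them include, with both phases and all polarizations, the wave vectors
$\hat x_i+\hat x_j$ for $i\ne j$. If $f\in E$ contains the mode $\hat x_i$,
these fields produce the mode $2\hat x_i+\hat x_j$. Thus $r=1$, the threshold
exponent is $4/3$, and $\kappa\sim C_*^2/(\alpha-d)^2$. This covers the white
in time version of the cellular flow simulated in Ref.~\cite{deutsch}.

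A rough velocity changes the exponents. In the Kraichnan ensemble the $u_k$
are sines and cosines, with
\[
\sum_ku_k(x)\otimes u_k(x')=\sum_{l\ne0}Q(l)e^{il\cdot(x-x')},\qquad
Q(l)=\frac g{|l|^{n+\xi}}\left(I-\frac{l\otimes l}{|l|^2}\right).
\]
Here $g>0$, and $0<\xi<2$ corresponds to a rough flow.

\begin{theorem}\label{thm:kraichnan}
Let $0<\xi<n+2$ and $\nu=(n+2)/(n+2+\xi)$. Then $F(q)\sim C_*q^\nu$, where
\begin{equation}
C_*=\frac{d^{1-\nu}(4g)^\nu\pi^{n/2-1}}{2(n+2)}\,
\frac{\Gamma(1-\nu)\,\Gamma(\nu-\frac12)\,\Gamma(\nu+\frac12)\,
\Gamma(\frac{n-1}2+\nu)}
{\Gamma(1+\nu)\,\Gamma(\frac{n-1}2)\,\Gamma(\frac n2+\nu)} .
\label{eq:const}
\end{equation}
If $\xi>n+2$, then $F(q)\asymp\sqrt q$.
\end{theorem}

Thus the $q$th moment of the norm of the solution operator for an unforced
passive scalar decays at the rate $dq+C_*q^\nu(1+o(1))$. For $n=3$ and
$\xi=4/3$, Theorem~\ref{thm:tails} gives $\theta=38/23$ and
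$\kappa\sim[C_*/(\alpha-d)]^{19/4}$.

\subsection{The Bogoliubov energy}

Put $\beta=n+2+\xi$, $K=q^{1/\beta}$ and $p=l/K$, so that $q^\nu=K^{n+2}$. The
operator $V$ equals $\sum_{ij}(\partial_if)\,Q_{ij}(-i\nabla)\,(\partial_jf)$.
At wave numbers of order $K$, the operators $K^{-2}\Lambda$ and $K^{-2}qV$ have
the symbols
\[
\lambda=d|p|^2,\qquad \mu=g|p|^{-n-\xi}|\nabla f(x)|^2\sin^2\vartheta,
\]
where $\vartheta$ is the angle between $p$ and $\nabla f(x)$. Put
$\gamma_0=(1+2\mu/\lambda)^{-1/2}$, which is smooth for $p\ne0$. Define
\begin{equation}
e=\min_{\omega>0}\left[\frac\lambda4\Big(\omega+\frac1\omega-2\Big)
+\frac\mu{2\omega}\right]
=\frac\lambda2\Big(\frac1{\gamma_0}-1\Big)
=\mu\gamma_0-\frac\lambda2(1-\gamma_0).
\label{eq:e}
\end{equation}
The minimum is attained at $\omega=1/\gamma_0$. Write $\iint$ for the average
over $x$ of the integral over $p\in\mathbb R^n$. For $0<\xi<n+2$ the function
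$\mu\gamma_0$ has an integrable bound independent of $f$.

The substitution $t=2\mu/\lambda$ reduces the radial integral of $e$ to a beta
function:
\[
\iint e=\frac{d^{1-\nu}(2g)^\nu\,\Gamma(1-\nu)\Gamma(\nu-\frac12)}
{4\sqrt\pi\,(n+2)}
\int_{S^{n-1}}|\sin\vartheta|^{2\nu}\ \int|\nabla f|^{2\nu}dx .
\]
A unit vector of $E$ has $|\nabla f|^2=\sum_i2b_i^2\sin^2(x_i-x_i^0)$ with
$\sum_ib_i^2=1$. By concavity, the last integral is least for
$f=\sqrt2\cos x_1$. Evaluating the two remaining beta integrals shows that
$\min_f\iint e$ is the constant in eqn.~(\ref{eq:const}).

We need the elementary part of semiclassical calculus~\cite{zworski}. Fix an
annulus in $p$ that excludes the origin, and let $\cA$ be the span of the
modes with $l/K$ in it. Let $b(x,p)$ be smooth, real, even in $p$ and
supported inside the annulus, with Fourier coefficients $\tilde b(m,p)$ in
$x$. Define $\Op(b)$ on $\cA$ by the matrix elements
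$\tilde b(l-l',(l+l')/2K)$. It is real and symmetric, and its elements decay
faster than any power of $|l-l'|$. Schur's test and Riemann sums give
\begin{equation}
\Op(b)\Op(b')=\Op(bb')+O(1/K),\qquad \tr\Op(b)=K^n\Big(\iint b+o(1)\Big).
\label{eq:calculus}
\end{equation}
The product rule also holds when one factor is one of the band matrices
$K^{-2}\Lambda$, $K^{-2}qV$ or $K^{-1}B_k$. Their symbols are $\lambda$, $\mu$
and $-iu_k\cdot p$. The errors are in operator norm, have rank $O(K^n)$, and
are uniform in $f$.

\subsection{Upper bound}

Take $f=\sqrt2\cos x_1$, $0<\varepsilon\le1$, and $\Theta=\Theta_1+\Theta_2$.
Here $\Theta_1$ is the Fourier multiplier equal to $|p|^{-\beta/2}$ for
$0<|p|\le\varepsilon$ and zero otherwise. The other part is
$\Theta_2=\Op(b)^2$, with $b$ chosen below. Put
\[
J=\tr(-\nabla^2\Theta_1)=K^{\beta/2}\sum_{0<|l|\le\varepsilon K}|l|^{2-\beta/2}.
\]
Then $J\le C\varepsilon^{(n+2-\xi)/2}K^{n+2}$ if $\xi<n+2$, and $J\le C\sqrt q$
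if $\xi>n+2$. In either case $\tr\Theta\le J+O(K^n)=o(q)$.

Let $\tau(p)$ be a smooth radial cutoff with values in $[0,1]$, equal to $1$
for $|p|\le\varepsilon/4$ and to $0$ for $|p|\ge\varepsilon/2$. Split
$V=V'+V''$ according to $Q=\tau Q+(1-\tau)Q$. Using
$\Omega^{-1}\le(I+\Theta_i)^{-1}$ for $i=1,2$, we find
$q\tr V'\Omega^{-1}\le CJ$ and
\[
\cE_1+\cE_2\le CJ+\tfrac14\tr\Lambda\left(\Theta_2+(I+\Theta_2)^{-1}-I\right)
+\tfrac q2\tr V''(I+\Theta_2)^{-1}.
\]
The product rule gives $(I+\Theta_2)^{-1}=I-\Op(b^2/(1+b^2))+O(1/K)$, and
$\tr V''$ is a Riemann sum. With $\omega=1+b^2$, the last two terms therefore
equal
\begin{equation}
K^{n+2}\left(\iint\left[\frac\lambda4\Big(\omega+\frac1\omega-2\Big)
+\frac{(1-\tau)\mu}{2\omega}\right]+o(1)\right).
\label{eq:trial}
\end{equation}

For $\cE_3$, use $\Omega\ge I+\Theta_1\ge I$ and the inequality in
eqn.~(\ref{eq:exchange}):
\[
\cE_3\le CJ+C\sum_k\|[B_k,\Theta_2]\|_2^2 .
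\]
For fixed $k$ the commutator has norm $O(1)$ and rank $O(K^n)$. Uniformly in
$k$, its squared Hilbert--Schmidt norm is at most $C\|u_k\|_\infty^2K^{n+2}$.
By dominated convergence the sum is $o(K^{n+2})$.

Let $\xi<n+2$. Take $b=\tau_1(1/\gamma_0-1+\delta)^{1/2}$, where $\tau_1$ is a
smooth radial cutoff with values in $[0,1]$. It is supported in an annulus and
equals $1$ for $\varepsilon/4\le|p|\le1/\varepsilon$. As $\delta\to0$, the
integrand in eqn.~(\ref{eq:trial}) has a limit that is at most $e$ for
$|p|\le1/\varepsilon$, and at most $e+\mu/2$ beyond. Lemma~\ref{lem:upper}
gives
\[
\limsup F(q)/q^\nu\le C_*+C\varepsilon^\xi+C\varepsilon^{(n+2-\xi)/2},
\]
and $\varepsilon$ is arbitrary.

For $\xi>n+2$, the choice $b=0$, $\varepsilon=1$ gives
$F(q)\le C(J+K^{n+2})\le C\sqrt q$. Discarding all but finitely many $u_k$
lowers $H$, so Theorem~\ref{thm:finite} supplies the matching lower bound.

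\subsection{Lower bound}

Let $\xi<n+2$ and let $q$ be even. The upper bound shows that $F(q)=o(q)$, so
we may take $f$ and the state from Lemma~\ref{lem:cond}. Let $\tau_1$ be any
smooth radial cutoff with values in $[0,1]$, supported in an annulus. Put
\[
\gamma=\tau_1\gamma_0,\qquad
\rho=1-\left[1-\tau_1^2(1-\gamma_0^2)\right]^{1/2},\qquad
G=\Op(\gamma),\qquad R=\Op(\rho).
\]
These symbols satisfy $\lambda(2\rho-\rho^2)/4=\mu\gamma^2/2$. The leading
symbol of $\cQ$ therefore vanishes, and $\|\cQ\|=O(K)$. By
eqn.~(\ref{eq:ccr}), and since $\Lambda\ge cK^2$ on $\cA$,
\[
|\langle X\cQ X\rangle|\le\|\cQ\|\sum_j(4\langle n_j\rangle+2)
\le CK\left(K^{-2}\langle H\rangle+K^n\right)=O(K^{n+1}).
\]
Both $\|\Lambda R\|$ and $q\|VG\|$ are $O(K^2)$.

It remains to bound $z$. Since the $u_k$ are divergence free,
\[
z=\nabla\cdot\sum_le^{il\cdot x}\,G\left(e^{-il\cdot x}Q(l)\nabla f\right).
\]
Its Fourier coefficient at $m$ involves the elements $G_{m-l,\,j-l}$ with
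$|j|=1$. These vanish unless $|l|\ge cK$, and decay faster than any power of
$|m|$. Hence $|z|\le C\sum_{|l|\ge cK}\|Q(l)\|\le CK^{-\xi}$, that is,
$q|z|\le CK^{n+2}$.

Lemma~\ref{lem:lower} and eqn.~(\ref{eq:calculus}) now give
\[
F(q)\ge K^{n+2}\left[\iint\Big(\mu\gamma-\frac{\lambda\rho}2\Big)
-C\sqrt\delta-o(1)\right],
\]
where $C$ depends on $\tau_1$ but not on $f$ or $\delta$. Let $q\to\infty$,
then $\delta\to0$, then $\tau_1\to1$. Both $\mu\gamma$ and $\lambda\rho/2$ lie
between $0$ and $\mu\gamma_0$. By eqn.~(\ref{eq:e}) the integral therefore
tends to $\iint e\ge C_*$, uniformly in $f$. Monotonicity extends the bound
from even to real $q$, and Theorem~\ref{thm:kraichnan} is proved.

\section{Conclusions}

The steady state of eqn.~(\ref{eq:main}) has three kinds of tail. A power law
appears only when the drift is unstable and the system is held together by the
noise. At the threshold the tail lies strictly between an exponential and a
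Gaussian. The single exponent $\nu$ fixes both this tail and the divergence of
$\kappa$, so that $\kappa\asymp a^{-\theta/(2-\theta)}$ in every case treated.
The strength of the additive noise affects none of these exponents.

The trial states suggest a simple picture. A large fluctuation grows during a
lull in which the noise fails to distort the least damped mode. In a rough
flow the lull must extend to wave numbers of order $q^{1/(n+2+\xi)}$, which is
why the roughness enters the exponents.

Some questions remain. The tails are determined on a logarithmic scale, and
the constant multiplying $s^\theta$ has not been found. The borderline
$\xi=n+2$ and drifts that are not symmetric are not covered. All limits are
taken at fixed $d$, so the Gaussian tail below threshold is compatible with an
intermediate exponential range at large P\'eclet number~\cite{fgv}.

\end{document}
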